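\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Semipullbacks by finite partitions]
{Semipullbacks of labelled Markov processes\\ by finite partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A \emph{semipullback} of a diagram $S_1\rightarrow S_0\leftarrow S_2$
  completes it to a commutative square. For labelled Markov processes, such
  a completion turns a witness of behavioral equivalence into a witness of
  bisimilarity. Pachl and S\'anchez Terraf proved that Radon subprobability
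  kernels into separable metric spaces have semipullbacks, and deduced the
  same for processes over universally measurable spaces.

  We give a short elementary proof of their theorem in its full generality.
  The two kernels are coupled independently over each cell of a finite
  partition of $S_0$. As the partition is refined, these couplings converge
  on rectangles by the Cauchy--Schwarz inequality, and the limit is the
  required kernel. The proof needs neither Strassen's theorem nor the
  Hahn--Banach theorem, and it uses no disintegrations, densities,
  martingales or measurable selections.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Labelled Markov processes describe interactive probabilistic systems whose
state space need not be discrete \cite{DEP}. A \emph{labelled Markov process
(LMP)} $\mathbf S=(S,\Sigma,\{\tau_a : a\in L\})$ is given by a measurable
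space $(S,\Sigma)$ and, for every label $a$ and state $s$, a measure
$\tau_a(s,\cdot)$ on $\Sigma$ of mass at most $1$, such that $\tau_a(s,Q)$
is measurable in $s$ for each $Q\in\Sigma$. Processes are compared by means
of the following maps.

\begin{defi}
  A \emph{zigzag morphism} $f\colon\mathbf S\to\mathbf S'$ is a measurable
  surjection between the state spaces that satisfies
  $\tau_a(s,f^{-1}(Q))=\tau'_a(f(s),Q)$ whenever $a\in L$, $s\in S$ and
  $Q\in\Sigma'$.
\end{defi}

Two LMP are \emph{bisimilar} when they are joined by a span
$\mathbf S\leftarrow\mathbf T\rightarrow\mathbf S'$ of zigzag morphisms, and
\emph{behaviorally equivalent} when they are joined by a cospan
$\mathbf S\rightarrow\mathbf U\leftarrow\mathbf S'$ \cite{DEP,DDLP}. To pass
from the second relation to the first, one looks for a \emph{semipullback}
of the cospan, that is, a span that forms a commutative square with it.

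Over arbitrary measurable spaces there may be none \cite{ST}. Edalat
\cite{Edalat} constructed semipullbacks over analytic spaces from regular
conditional probabilities, allowing the kernels to be universally measurable,
and Doberkat \cite{Doberkat} obtained Borel measurable kernels by a selection
argument. Pachl and S\'anchez Terraf \cite{PST} extended the result to
universally measurable spaces by proving Theorem~\ref{th:main} below. They
use the universal measurability of analytic sets to check the hypothesis of
Strassen's theorem on common extensions, which yields a finitely additive
coupling for each value of the parameter. They then recover measurability in
the parameter through a measurable version of the Hahn--Banach theorem, prove
countable additivity by compactness, and treat subprobability kernels by a
separate reduction.

Another available route is to disintegrate both kernels over their common
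image and integrate the product of the conditional measures. This gives the
\emph{relative product}. Bloch and Fritz \cite[Section~2.3]{BF} show in this
way that the relative product over a fixed base is a measurable function of
its factors, for standard Borel spaces; see also the gluing lemma with a
parameter of Bogachev and Malofeev \cite{BM}. After passing to completions,
this method also applies to Radon kernels. Its difficulty lies in the
disintegration theorem for kernels \cite[Theorem~1.25]{Kallenberg2017}. The
usual proof of that theorem obtains jointly measurable densities from almost
sure martingale convergence, and then assembles them into measures outside an
exceptional set.

In this paper we avoid both sets of tools. Given measure-preserving maps
$h_j\colon(S_j,\mu_j)\to(S_0,\mu_0)$, $j=1,2$, we assign to a rectangle
$A\times B$ the mass
\[
  \lim_{n}\ \sum_{C\in\calP_n}
  \frac{\mu_1(A\cap h_1^{-1}(C))\;\mu_2(B\cap h_2^{-1}(C))}{\mu_0(C)},
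\]
where the $\calP_n$ are finer and finer finite partitions of $S_0$. The point
is that the limit exists along \emph{every} refining sequence of partitions,
since the sums are linear combinations of three bounded monotone sequences of
numbers. One sequence therefore serves for all values of the parameter, and
measurability can be read off the formula. Only the compactness argument for
countable additivity remains to be done.

The ingredients are classical; our contribution is the proof of the theorem
that results from combining them. Sums of this form and their monotonicity go
back to Hellinger \cite{Hellinger}, and they also underlie elementary proofs
of the Radon--Nikodym theorem such as \cite{Bradley}. The closest earlier use
that we know is by Kozen, Silva and Voogd \cite[Section~6]{KSV}, who compose
joint distributions by the same formula. They have no parameter, and they
prove convergence along sufficiently fine countable partitions, obtained from
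Hahn decompositions and hence dependent on the measures. The compactness
argument is A.\,D.~Alexandrov's, and on products it is an easy case of the
work of Marczewski and Ryll-Nardzewski \cite{MRN}. From \cite{PST} we keep
the covering of the complement of the pullback by rectangles, the closing
monotone class argument, and the passage from kernels to LMP; all three are
proved again here.

Section~\ref{sec:kernels} states the theorem. Section~\ref{sec:preliminaries}
proves two lemmas, and Section~\ref{sec:proof} deduces the theorem from them.
The consequences for LMP are recovered in Section~\ref{sec:application}, and
an example in Section~\ref{sec:counterexample} shows what fails without the
Radon hypothesis.

\section{Subprobability kernels}
\label{sec:kernels}

All measures are non-negative and finite, and metric spaces carry their Borel
$\sigma$-algebras. A Borel measure is \emph{Radon} if the measure of each
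Borel set is the supremum of the measures of its compact subsets.

\begin{defi}
  Fix a measurable space $(X,\Xi)$. A \emph{subprobability kernel}
  $(S,\Sigma,\mu)$ from $X$ to $S$ is a family $(\mu^x)_{x\in X}$ of measures
  of mass at most $1$ on $(S,\Sigma)$ such that $x\mapsto\mu^x(A)$ is
  $\Xi$-measurable for each $A\in\Sigma$. It is \emph{Radon} if every $\mu^x$
  is. A \emph{kernel morphism} $h\colon(S,\Sigma,\mu)\to(S',\Sigma',\nu)$ is
  a measurable surjection $h\colon S\to S'$ with $\mu^x(h^{-1}(A))=\nu^x(A)$
  for all $x\in X$ and $A\in\Sigma'$.
\end{defi}

The following is the main theorem of \cite{PST}.

\begin{thm}
  \label{th:main}
  Let $(X,\Xi)$ be any measurable space, let $(S_j,\Sigma_j,\mu_j)$,
  $j=0,1,2$, be Radon subprobability kernels from $X$ to separable metric
  spaces, and let $h_j\colon S_j\to S_0$, $j=1,2$, be kernel morphisms. Then
  the set pullback
  \[
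    S_3:=\{(s_1,s_2)\in S_1\times S_2 : h_1(s_1)=h_2(s_2)\}
  \]
  is a measurable subset of $S_1\times S_2$, and there is a Radon
  subprobability kernel $(S_3,\Sigma_3,\mu_3)$ from $X$ for which the
  projections $k_j\colon S_3\to S_j$, $j=1,2$, are kernel morphisms. Thus
  every cospan in the category of such kernels has a semipullback.
\end{thm}

Here $S_3$ is a separable metric space as a subspace of $S_1\times S_2$, and
$\Sigma_3$ is its Borel $\sigma$-algebra. The maps $k_j$ are continuous, they
satisfy $h_1\circ k_1=h_2\circ k_2$, and they are onto because $h_1$ and
$h_2$ are.

\section{Preliminaries}
\label{sec:preliminaries}

We take for granted only the following textbook material
\cite[Chapters~1--2]{Kallenberg2002}: product measures, the $\pi$-$\lambda$
theorem, Carath\'eodory's extension theorem, and two facts about metric
spaces. First, the Borel $\sigma$-algebra of a product of two separable
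metric spaces is generated by the \emph{rectangles}, the sets $A\times B$
with $A$ and $B$ Borel. Second, a finite Borel measure on a metric space is
inner regular with respect to closed sets. Throughout, $0/0:=0$.

\begin{lem}
  \label{lem:sums}
  Let $\alpha,\beta,m$ be measures on a measurable space $S$ with
  $\alpha\le m$ and $\beta\le m$. Let $\calP_1,\calP_2,\dots$ be finite
  measurable partitions of $S$, each refining the previous one. Then
  $\sum_{C\in\calP_n}\alpha(C)\beta(C)/m(C)$ converges as $n\to\infty$.
\end{lem}

\begin{proof}
  Since $2uv=(u+v)^2-u^2-v^2$, it is enough to show that
  $q_n:=\sum_{C\in\calP_n}\gamma(C)^2/m(C)$ converges for every measure
  $\gamma\le 2m$. Clearly $q_n\le 4m(S)$. If $C\in\calP_n$ and $D$ runs over
  the cells of $\calP_{n+1}$ inside $C$ with $m(D)>0$, the Cauchy--Schwarz
  inequality gives
  \[
    \gamma(C)^2=\Bigl(\sum_D\gamma(D)\Bigr)^2
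    \le m(C)\sum_D\frac{\gamma(D)^2}{m(D)}.
  \]
  Hence $q_n\le q_{n+1}$, and the sequence converges.
\end{proof}

A \emph{coupling} of Borel measures $\mu_1$ on $S_1$ and $\mu_2$ on $S_2$ is
a Borel measure $\lambda$ on $S_1\times S_2$ such that
$\lambda(A\times S_2)=\mu_1(A)$ and $\lambda(S_1\times B)=\mu_2(B)$ for all
Borel $A$ and $B$.

\begin{lem}
  \label{lem:limit}
  Let $\mu_1,\mu_2$ be Radon measures on separable metric spaces $S_1,S_2$,
  and let $(\lambda_n)$ be a sequence of couplings of $\mu_1$ and $\mu_2$
  that converges on every rectangle. Then there is a Radon coupling $\lambda$
  of $\mu_1$ and $\mu_2$ that agrees with $\lim_n\lambda_n$ on rectangles.
\end{lem}

\begin{proof}
  On the algebra $\A$ of finite disjoint unions of rectangles,
  $\lambda:=\lim_n\lambda_n$ exists and is finitely additive, with marginals
  $\mu_1$ and $\mu_2$. For compact $A'\subseteq A$ and $B'\subseteq B$ we
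  thus have
  \[
    \lambda\bigl((A\times B)\sm(A'\times B')\bigr)
    \le\mu_1(A\sm A')+\mu_2(B\sm B').
  \]
  As $\mu_1$ and $\mu_2$ are Radon, it follows that each $R\in\A$ contains
  compact sets $K\in\A$ with $\lambda(R\sm K)$ arbitrarily small.

  Let $R_1\supseteq R_2\supseteq\cdots$ be sets in $\A$ with empty
  intersection, and let $\ep>0$. Choose compact $K_i\subseteq R_i$ in $\A$
  with $\lambda(R_i\sm K_i)<2^{-i}\ep$. By compactness,
  $K_1\cap\dots\cap K_p=\emptyset$ for some $p$. Then
  $R_p\subseteq\bigcup_{i\le p}(R_i\sm K_i)$, so $\lambda(R_p)<\ep$.
  Therefore $\lambda$ is countably additive on $\A$, and Carath\'eodory's
  theorem extends it to the Borel sets.

  Finally, take a compact $K$ with $\lambda((S_1\times S_2)\sm K)<\ep$. Any
  Borel set $E$ contains a closed $F$ with $\lambda(E\sm F)<\ep$. Then
  $F\cap K$ is compact and $\lambda(E\sm(F\cap K))<2\ep$, so $\lambda$ is
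  Radon.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Fix a countable base $U_1,U_2,\dots$ of $S_0$, and let $\calP_n$ be the
finite partition of $S_0$ generated by $U_1,\dots,U_n$. Given two distinct
points of $S_0$, some $U_i$ contains the first and not the second. Hence
\begin{equation}
  \label{eq:complement}
  (S_1\times S_2)\sm S_3=\bigcup_i N_i,
  \qquad\text{where } N_i:=h_1^{-1}(U_i)\times h_2^{-1}(S_0\sm U_i),
\end{equation}
and in particular $S_3$ is measurable.

For $x\in X$, let $\lambda_n^x$ be the Borel measure on $S_1\times S_2$ given
by
\begin{equation}
  \label{eq:approx}
  \lambda_n^x(A\times B):=\sum_{C\in\calP_n}
  \frac{\mu_1^x(A\cap h_1^{-1}(C))\;\mu_2^x(B\cap h_2^{-1}(C))}{\mu_0^x(C)};
\end{equation}
it is a finite sum of multiples of product measures. Since $h_1$ and $h_2$
are kernel morphisms, the two factors in the numerator, as functions of $C$,
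are measures on $S_0$ bounded above by $\mu_0^x$. We note three consequences
of the formula.
\begin{itemize}
\item[(a)] \emph{$\lambda_n^x$ is a coupling of $\mu_1^x$ and $\mu_2^x$.}
  For $B=S_2$ the second factor is $\mu_0^x(C)$, so the sum equals
  $\sum_C\mu_1^x(A\cap h_1^{-1}(C))=\mu_1^x(A)$. The case $A=S_1$ is
  symmetric.
\item[(b)] \emph{$\lambda_n^x(N_i)=0$ for $n\ge i$.}
  Each $C\in\calP_n$ is contained in $U_i$ or disjoint from it, so one of the
  two factors vanishes.
\item[(c)] \emph{$\lambda_n^x$ converges on every rectangle.}
  This is Lemma~\ref{lem:sums} with $m=\mu_0^x$.
\end{itemize}
By (a), (c) and Lemma~\ref{lem:limit}, there is a Radon coupling $\lambda^x$
of $\mu_1^x$ and $\mu_2^x$ with
\[
  \lambda^x(A\times B)=\lim_n\lambda_n^x(A\times B)
  \qquad(A\in\Sigma_1,\ B\in\Sigma_2).
\]
By (b) and \eqref{eq:complement}, the complement of $S_3$ is
$\lambda^x$-null.

The partitions do not depend on $x$, so \eqref{eq:approx} is a
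$\Xi$-measurable function of $x$, and so is its limit $\lambda^x(A\times B)$.
The Borel sets $E$ for which $x\mapsto\lambda^x(E)$ is measurable therefore
include the rectangles. They are closed under proper differences and
increasing countable unions, so by the $\pi$-$\lambda$ theorem they are all
the Borel sets.

Let $\mu_3^x$ be the restriction of $\lambda^x$ to $\Sigma_3$. It is Radon,
it depends measurably on $x$, and for $A\in\Sigma_1$ we have
\[
  \mu_3^x(k_1^{-1}(A))=\lambda^x((A\times S_2)\cap S_3)
  =\lambda^x(A\times S_2)=\mu_1^x(A).
\]
The same holds for $k_2$, and $A=S_1$ gives $\mu_3^x(S_3)\le1$. This proves
Theorem~\ref{th:main}. \qed

\begin{rem}
  The proof did not use that $\mu_0$ is Radon. All it needs from $S_0$ is a
  countable family of measurable sets that separates points; these sets and
  their complements can serve as the $U_i$.
\end{rem}

\section{Application to bisimulation}
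\label{sec:application}

For completeness we derive the results on LMP in \cite[Section~5]{PST},
following the reductions given there.

\subsection{Processes with Radon measures}

\begin{thm}
  \label{th:Radon}
  Let $\mathbf S_j=(S_j,\Sigma_j,\{\tau_{ja}:a\in L\})$, $j=0,1,2$, be LMP
  over separable metric spaces with all $\tau_{ja}(s,\cdot)$ Radon, and let
  $h_j\colon\mathbf S_j\to\mathbf S_0$, $j=1,2$, be zigzag morphisms. This
  cospan has a semipullback which is an LMP of the same kind, and whose state
  space is the set pullback $S_3$, a Borel subset of $S_1\times S_2$.
\end{thm}

\begin{proof}
  Take $(X,\Xi):=(S_3,\Sigma_3)$ and $k_0:=h_1\circ k_1=h_2\circ k_2$. For a
  label $a$, put $\mu_j^x:=\tau_{ja}(k_j(x),\cdot)$, $j=0,1,2$. These are
  Radon subprobability kernels from $X$, and the zigzag condition makes $h_1$
  and $h_2$ kernel morphisms between them. Let $\mu_3$ be given by
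  Theorem~\ref{th:main}, and set $\tau_{3a}(x,\cdot):=\mu_3^x$. Then
  \[
    \tau_{3a}(x,k_j^{-1}(Q))=\tau_{ja}(k_j(x),Q)
    \qquad(j=1,2,\ x\in S_3,\ Q\in\Sigma_j).
  \]
  The space $S_3$ and the maps $k_1,k_2$ are the same for all labels, so
  these maps are zigzag morphisms from $(S_3,\Sigma_3,\{\tau_{3a}:a\in L\})$.
\end{proof}

\subsection{Universally measurable processes}

A subset of a Polish space is \emph{universally measurable} if it is
measurable for the completion of every finite Borel measure. We call a
measurable space universally measurable, analytic or coanalytic if it is
isomorphic to a subset of that kind of a Polish space, with its relative
Borel $\sigma$-algebra. We use the following standard facts \cite{Kechris}.
Finite Borel measures on Polish spaces are Radon. Analytic and coanalytic
sets are universally measurable. Each of the three classes contains the Borel
sets and is closed under finite intersections and continuous preimages.

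\begin{thm}
  The category of LMP over universally measurable spaces, with zigzag
  morphisms, has semipullbacks. So do the categories of LMP over analytic
  spaces and over coanalytic spaces.
\end{thm}

\begin{proof}
  We may assume that each state space $S_j$ of the given cospan is a subset,
  in the class considered, of a Polish space $Y_j$. Let $\mu$ be a Borel
  measure on $S_j$, and define a Radon measure on $Y_j$ by
  $\tilde\mu(E):=\mu(E\cap S_j)$. There are Borel sets
  $G\subseteq S_j\subseteq G'$ of $Y_j$ with $\tilde\mu(G'\sm G)=0$, which
  means that $\mu(S_j\sm G)=0$. As $\mu$ and $\tilde\mu$ agree on the Borel
  subsets of $G$, the measure $\mu$ is Radon.

  Theorem~\ref{th:Radon} therefore applies. Its state space $S_3$ is the
  intersection of $S_1\times Y_2$, $Y_1\times S_2$ and a Borel subset of
  $Y_1\times Y_2$, so it belongs to the same class.
\end{proof}

\section{A counterexample}
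\label{sec:counterexample}

The Radon hypothesis enters the construction only through
Lemma~\ref{lem:limit}. Without it the limit on rectangles still exists, but
it need not be countably additive. To see this we extend Lebesgue measure to
a non-measurable set in two ways, as in \cite{ST}.

\begin{exa}
  Let $X$ be a single point and let $S_0=[0,1]$ with Lebesgue measure
  $\mu_0$. Split $[0,1]$ into two sets $V_1,V_2$ of outer measure $1$, and
  let $S_1=S_2$ be their topological sum, a separable metrizable space. For
  Borel $B_1,B_2\subseteq[0,1]$ put
  \[
    \mu_j\bigl((B_1\cap V_1)\cup(B_2\cap V_2)\bigr):=\mu_0(B_j),
    \qquad j=1,2.
  \]
  These are well-defined Borel probability measures, and the identity maps
  $h_j\colon S_j\to S_0$ are kernel morphisms. Statements (a)--(c) of
  Section~\ref{sec:proof} remain true. By (a), the limit gives mass $1$ to
  $V_1\times V_2$. This rectangle misses the diagonal $S_3$, so it is covered
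  by the $N_i$, each of which has mass $0$ by (b). In fact the cospan has no
  semipullback: commutativity would force $k_1=k_2$, and hence $\mu_1=\mu_2$.
\end{exa}

\begin{thebibliography}{DDLP06}

\bibitem[BF26]{BF}
V.~Bloch and T.~Fritz.
Naturality characterizes product measures and relative product measures.
arXiv:2609.15909, 2026.

\bibitem[BM20]{BM}
V.\,I.~Bogachev and I.\,I.~Malofeev.
Kantorovich problems and conditional measures depending on a parameter.
\emph{J. Math. Anal. Appl.} 486, 2020. arXiv:1904.03642.

\bibitem[Bra89]{Bradley}
R.\,C.~Bradley.
An elementary treatment of the Radon--Nikodym derivative.
\emph{Amer. Math. Monthly} 96:437--440, 1989.

\bibitem[DDLP06]{DDLP}
V.~Danos, J.~Desharnais, F.~Laviolette and P.~Panangaden.
Bisimulation and cocongruence for probabilistic systems.
\emph{Inform. and Comput.} 204(4):503--523, 2006.

\bibitem[DEP02]{DEP}
J.~Desharnais, A.~Edalat and P.~Panangaden.
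Bisimulation for labelled Markov processes.
\emph{Inform. and Comput.} 179(2):163--193, 2002.

\bibitem[Dob05]{Doberkat}
E.-E.~Doberkat.
Semi-pullbacks for stochastic relations over analytic spaces.
\emph{Math. Structures Comput. Sci.} 15(4):647--670, 2005.

\bibitem[Eda99]{Edalat}
A.~Edalat.
Semi-pullbacks and bisimulation in categories of Markov processes.
\emph{Math. Structures Comput. Sci.} 9(5):523--543, 1999.

\bibitem[Hel09]{Hellinger}
E.~Hellinger.
Neue Begr\"undung der Theorie quadratischer Formen von unendlichvielen
Ver\"anderlichen.
\emph{J. Reine Angew. Math.} 136:210--271, 1909.

\bibitem[Kal02]{Kallenberg2002}
O.~Kallenberg.
\emph{Foundations of Modern Probability}. Second edition, Springer, 2002.

\bibitem[Kal17]{Kallenberg2017}
O.~Kallenberg.
\emph{Random Measures, Theory and Applications}. Springer, 2017.

\bibitem[Kec95]{Kechris}
A.\,S.~Kechris.
\emph{Classical Descriptive Set Theory}. Springer, 1995.

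\bibitem[KSV23]{KSV}
D.~Kozen, A.~Silva and E.~Voogd.
Joint distributions in probabilistic semantics.
In \emph{Proceedings of MFPS 2023}. arXiv:2309.06913.

\bibitem[MRN53]{MRN}
E.~Marczewski and C.~Ryll-Nardzewski.
Remarks on the compactness and non direct products of measures.
\emph{Fund. Math.} 40:165--170, 1953.

\bibitem[PST21]{PST}
J.~Pachl and P.~S\'anchez Terraf.
Semipullbacks of labelled Markov processes.
\emph{Log. Methods Comput. Sci.} 17(2):3:1--3:12, 2021. arXiv:1706.02801.

\bibitem[ST11]{ST}
P.~S\'anchez Terraf.
Unprovability of the logical characterization of bisimulation.
\emph{Inform. and Comput.} 209(7):1048--1056, 2011.

\end{thebibliography}

\end{document}
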